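\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=$(\roman*)$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{Convergence and sharp oscillation bounds for accelerated
dynamics with closed-loop time scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For convex optimization in a Hilbert space, we study the trajectories of
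accelerated methods whose time scale is produced by a feedback. We prove that
their increments are almost orthogonal: the absolute values of the $n^2$ inner
products of $n$ successive increments have a sum of order $n$, with a constant
that depends only on the initial data and the parameters of the method. This
gives the weak convergence of the trajectories of the Lin--Jordan closed-loop
system, which was an open question, and of the iterates of the
Monteiro--Svaiter scheme and the optimal tensor methods built on it. It also
makes quantitative the recently proved convergence of Nesterov's method and
FISTA. Each linear functional of the iterates makes at most $100R^2/\eps^2$
moves of size $\eps$, where $R$ is the initial distance to the solutions,
whatever the function and the dimension. In $\R^d$, the iterates themselves make
at most $100dR^2/\eps^2$ such moves. The first bound is optimal up to a
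constant, and the second up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Let $\cH$ be a real Hilbert space. We are concerned with the problem
\begin{equation}\label{pb}
\min\{f(x):\ x\in\cH\}
\end{equation}
under the standing assumption
\[
(\mathcal A)\quad
\begin{cases}
f:\cH\to\R\cup\{+\infty\}\text{ is proper, convex, lower semicontinuous, and }
S=\argmin f\neq\emptyset;\\
\text{in continuous time, $f$ is $\mathcal C^1$ and $\nabla f$ is Lipschitz
continuous on bounded sets.}
\end{cases}
\]
We write $F=f-\min f$. For accelerated methods, the decay of $F$ along the
trajectories is well understood. Our subject is the behavior of the
trajectories themselves.

\subsection{Convergence of the trajectories: two questions}

Given $p\ge1$ and $\theta>0$, Lin and Jordan \cite{LJ} consider the closed-loop
system
\begin{equation}\label{LJ}
\begin{cases}
\dot z(t)+\dot A(t)\nabla f(x(t))=0,\\[1mm]
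\dot x(t)+\dfrac{\dot A(t)}{A(t)}\big(x(t)-z(t)\big)
 +\dfrac{\dot A(t)^2}{A(t)}\nabla f(x(t))=0,\\[2mm]
\dot A(t)=\sqrt{\lambda(t)A(t)},\qquad A(0)=A_0>0,\\[1mm]
\lambda(t)^p\,\|\nabla f(x(t))\|^{p-1}=\theta .
\end{cases}
\end{equation}
It satisfies $F(x(t))=\mathcal O(t^{-(3p+1)/2})$. It is the continuous model
of the accelerated hybrid proximal extragradient method (A-HPE) of Monteiro and
Svaiter \cite{MS}, and hence of the optimal methods of order $p$
\cite{Tensor,KG}. Attouch, Bo\c t and Nguyen \cite{ABN} construct other
closed-loop systems by time scaling and averaging of the steepest descent. Their
trajectories inherit convergence from the steepest descent, and \cite{ABN}
records the convergence for \eqref{LJ} as open. This is our first question, in
continuous and in discrete time.

The second question already arises for Nesterov's method \cite{Nes} and FISTA
\cite{BT}. Their iterates were shown to converge in \cite{JR,BFN}, by an
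argument that yields no estimate. The usual forms of an estimate are in fact
unavailable. Multiplying $f$ by a small constant delays the motion as long as
one wishes, so the distance to the limit has no uniform rate. The convergence
may be only weak \cite{FW}, and the continuous trajectory may have infinite
length in $\R^2$ \cite{Ryu}. We ask instead \emph{how many times} the
trajectory can move by a given amount.

Call intervals $[s_i,t_i]$, $1\le i\le n$, \emph{successive} if
$s_1\le t_1\le s_2\le\dots\le t_n$. For a curve or a sequence $\varphi$ in a
normed space, let $N_\eps(\varphi)$ be the supremum of the integers $n$ for
which there are $n$ successive intervals with
$\|\varphi(t_i)-\varphi(s_i)\|\ge\eps$ for all $i$. The \emph{$r$-variation} of
$\varphi$ is the supremum of $\sum_i\|\varphi(t_i)-\varphi(s_i)\|^r$ over all
successive intervals.

\subsection{Almost orthogonality of the increments}

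One inequality answers both questions. The next statement collects the main
cases of Theorems \ref{thm:general}--\ref{thm:HPE} and Corollary \ref{cor:main}.

\begin{theorem}\label{thm:intro}
Suppose that $f$ satisfies $(\mathcal A)$, and let $x$ be one of the following:
\begin{itemize}[nosep]
\item a global solution of the closed-loop system \eqref{LJ};
\item a solution of $\ddot x(t)+\frac\alpha t\dot x(t)+\nabla f(x(t))=0$,
$t\ge t_0>0$, with $\alpha\ge3$;
\item a sequence generated by the A-HPE scheme of Section~\ref{sec:algo}, with
any step sizes $\lambda_k$ such that $\sum_k\sqrt{\lambda_k}=+\infty$.
\end{itemize}
There is an explicit $\rho$, depending only on the initial data and the
parameters, such that:
\begin{enumerate}
\item (almost orthogonality) For all successive intervals, the increments
$\Delta_i=x(t_i)-x(s_i)$ satisfy
\begin{equation}\label{gram}
\sum_{i=1}^n\sum_{k=1}^n|\ip{\Delta_i}{\Delta_k}|\le100\,\rho^2\,n .
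\end{equation}
\item (oscillations) $N_\eps(\ip xe)\le100\rho^2/\eps^2$ for every unit vector
$e$. If $\cH=\R^d$, then $N_\eps(x)\le100\,d\rho^2/\eps^2$, and $x$ has finite
$r$-variation for every $r>2$.
\item (convergence) $x$ converges weakly to a point of $S$.
\end{enumerate}
\end{theorem}

For FISTA one can take $\rho=R:=\dist(x_0,S)$. Thus each coordinate of the
iterates moves by $\eps$ at most $100R^2/\eps^2$ times during the whole run. The
dimension, the Lipschitz constant and the conditioning do not enter. The same
bound holds for the tensor methods when their relative error is at most
$1/\sqrt2$.

Theorem \ref{thm:sharp} shows that $(ii)$ is sharp, for FISTA, for the equation
with damping $\alpha/t$, and for the systems of \cite{ABN}. With $R\le1$, one can
have $N_\eps(\ip xe)\ge1/\eps^2$. In $\R^d$ one can have $N_\eps(x)$ of order
$d/(\eps^2\log^3(1/\eps))$, and the $2$-variation has no uniform bound.

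\subsection{Link with the existing literature}

a) Weak convergence is classically obtained from Opial's lemma \cite{Opi}, for
the steepest descent \cite{Bru} and for the inertial methods with $\alpha>3$
\cite{CD,ACPR}. The critical case was settled by Jang and Ryu \cite{JR} and by
Bo\c t, Fadili and Nguyen \cite{BFN}. Salzo \cite{Sal} treats FISTA with inexact
computations, and the threshold $\alpha=3$ cannot be lowered \cite{NC}. The
proofs in \cite{JR,BFN} compare the energies anchored at two cluster points, and
use that $x$ is an average of an auxiliary variable $z$. We take this averaging
viewpoint from these works and from \cite{ABN}. Our argument differs in three
respects.

\smallskip
$\bullet$ We average the whole energy inequality. The average of $z$ then
satisfies an inequality of Fej\'er type by itself.

$\bullet$ We anchor this inequality at a later point of the trajectory, which is
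not a minimizer. The accelerated rate is exactly what bounds the resulting
error. No cluster point is used.

$\bullet$ Relative errors and the Hessian driven damping in \eqref{LJ} are
treated as a square integrable input of the averaging, whatever its speed.

\smallskip
b) Anchoring at a later point is the basic device in the theory of
self-contracted curves \cite{MP,DLS}. That theory bounds the length of steepest
descent curves in $\R^d$, with constants that are at least exponential in $d$.
For Fej\'er monotone sequences in compact sets, Kohlenbach, Leu\c stean and
Nicolae \cite{KLN} give rates of metastability in terms of a modulus of total
boundedness. Accelerated trajectories are in general neither self-contracted nor
Fej\'er monotone.

\smallskip
c) The estimates in $(ii)$ have the form of the variation and jump inequalities
of L\'epingle \cite{Lep} and Bourgain \cite{Bou} for martingales and ergodic
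averages. We do not use those results. The passage from $(i)$ to $(ii)$ is
Heilbronn's form of Bessel's inequality \cite{Hei}.

\smallskip
d) Our examples use a chain of slowly turning half-spaces, an idea that goes
back to Baillon \cite{Bai} and Hundal \cite{Hun}; see \cite{FW} for a
counterexample to the strong convergence of FISTA. Durand-Cartagena and Lemenant
\cite{DL} realize regular self-contracted curves as gradient curves.

\subsection{Organization of the paper}

Section \ref{sec:general} proves \eqref{gram} under three abstract hypotheses.
We verify them for continuous systems in Section \ref{sec:systems}, and for
proximal and tensor algorithms in Section \ref{sec:algo}. Section
\ref{sec:sharp} is devoted to the optimality of the estimates. The curves needed
there are constructed in the appendix.

\section{Averaging and almost orthogonality}\label{sec:general}

\subsection{Formulation of the framework}

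The time set $I$ is either an interval $[t_0,T[$, with $T\le+\infty$, or
$\mathbb N$, with $t_0=0$. In the first case all data are continuous functions.
Let $c\ge0$ be a function on $I$, with $c\le1$ in discrete time. We say that
$\xi$ \emph{follows} $\varphi$ if
\[
\dot\xi(t)=c(t)\big(\varphi(t)-\xi(t)\big),
\qquad\text{respectively}\qquad
\xi_k-\xi_{k-1}=c_k(\varphi_k-\xi_{k-1}).
\]
In discrete time, $\int_s^t$ stands for $\sum_{s<k\le t}$. Solving the linear
equation gives, for $s\le t$,
\begin{equation}\label{window}
\xi(t)=(1-\vartheta)\,\xi(s)+\int_s^t\varphi\,d\nu .
\end{equation}
Here $\nu$ is the measure on $]s,t]$ with density $c(r)\exp(-\int_r^tc)$,
respectively with weights $c_k\prod_{k<j\le t}(1-c_j)$, and $\vartheta\in[0,1]$
is its mass. The density, or the weight, is at most $c$. The \emph{average}
$\bar\varphi$ of $\varphi$ is the function that follows $\varphi$ and satisfies
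$\bar\varphi(t_0)=\varphi(t_0)$.

\begin{definition}\label{def}
A trajectory $x:I\to\dom f$ is \emph{admissible with radius $\rho$} if there
exist $x_*\in S$, a function $c$ as above, $z,w:I\to\cH$, $P:I\to\R_+$ and a
nondecreasing $A:I\to\R_+$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item For every $u\in\dom f$, the function
$t\mapsto P(t)+\frac12\|z(t)-u\|^2-A(t)F(u)$ is nonincreasing, and
$2P(t_0)+\|z(t_0)-x_*\|^2\le\rho^2$.
\item $2A(t)F(x(t))\le\rho^2$ for every $t\in I$.
\item $x$ follows $z+w$, and $\|x(t_0)-z(t_0)\|^2+\int_Ic\|w\|^2\le\rho^2$.
\end{enumerate}
\end{definition}

No relation between $c$ and $A$ is required, and nothing is assumed about how
they are generated. Any feedback is therefore allowed. After a translation, we
suppose in the rest of this section that $x_*=0$.

\subsection{Two properties of the averaging}

Let $y$, $B$ and $Q$ be the averages of $z$, $A$ and $P+\frac12\|z\|^2$.

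\begin{lemma}\label{lem:fejer}
Under {\rm(H1)}, the function $B$ is nondecreasing, $0\le B\le A$, and
$\frac12\|y(t)\|^2\le Q(t)\le Q(t_0)\le\frac12\rho^2$. Moreover, for every
$u\in\dom f$,
\begin{equation}\label{fejer}
t\mapsto Q(t)-\ip{y(t)}u-B(t)F(u)\quad\text{is nonincreasing.}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{window}, $\bar\varphi(t)$ is the mean of $\varphi$ for a probability
measure on $[t_0,t]$ that does not depend on $\varphi$. If $\varphi$ is real and
nonincreasing, it follows that $\bar\varphi\ge\varphi$. Hence
$\dot{\bar\varphi}\le0$ in continuous time. In discrete time
$\varphi_k\le\varphi_{k-1}\le\bar\varphi_{k-1}$, so
$\bar\varphi_k\le\bar\varphi_{k-1}$. In both cases $\bar\varphi$ is
nonincreasing.

Applied to $-A$, this gives the claims on $B$. Applied to
$P+\frac12\|z\|^2-\ip zu-AF(u)$, it gives \eqref{fejer}, because averaging is
linear. The choice $u=0$ shows that $Q$ is nonincreasing. Finally,
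$\frac12\|y\|^2\le Q$ by Jensen's inequality and $P\ge0$.
\end{proof}

\begin{lemma}\label{lem:error}
Under {\rm(H3)}, the function $\xi=x-y$ satisfies $\|\xi(t)\|\le\rho$, and its
$2$-variation is at most $4\rho^2$.
\end{lemma}

\begin{proof}
The function $\xi$ follows $w$, and $\xi(t_0)=x(t_0)-z(t_0)$. For $s\le t$ put
$W=\int_s^tc\|w\|^2$. By \eqref{window} and Jensen's inequality,
$\xi(t)=(1-\vartheta)\xi(s)+\vartheta\omega$ for a vector $\omega$ with
$\vartheta\|\omega\|^2\le W$. By convexity,
\[
\|\xi(t)\|^2\le(1-\vartheta)\|\xi(s)\|^2+W .
\]
For $s=t_0$ this gives $\|\xi(t)\|\le\rho$. It also gives
\[
\|\xi(t)-\xi(s)\|^2=\vartheta^2\|\omega-\xi(s)\|^2
\le2W+2\vartheta\|\xi(s)\|^2\le4W+2\|\xi(s)\|^2-2\|\xi(t)\|^2 .
\]
Complete a family of successive intervals to a subdivision starting at $t_0$,
and sum. The result is at most $4\int_Ic\|w\|^2+2\|\xi(t_0)\|^2\le4\rho^2$.
\end{proof}

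\subsection{The general estimate}

\begin{theorem}\label{thm:general}
Suppose that $f$ satisfies $(\mathcal A)$ and that $x$ is admissible with radius
$\rho$. Then \eqref{gram} holds for all successive intervals.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:fejer} and \ref{lem:error} give $\|y\|\le\rho$ and
$\|x\|\le2\rho$.

a) Fix $t\in I$ and take $u=x(t)$. We claim that
\begin{equation}\label{var}
s\mapsto\ip{y(s)}{x(t)}\quad\text{has total variation at most $6\rho^2$ on }
[t_0,t].
\end{equation}
Set $g(s)=Q(s)-B(s)F(u)$. This function is nonincreasing. By (H2) and
$B\le A$,
\[
g(t_0)-g(t)\le Q(t_0)+A(t)F(x(t))\le\rho^2 .
\]
By \eqref{fejer}, $\ip yu-g$ is nondecreasing. Its increase on $[t_0,t]$ is at
most $\|y(t)-y(t_0)\|\,\|u\|+\rho^2\le5\rho^2$. Adding the two variations proves
\eqref{var}.

b) Write $\Delta_i=\delta_i+\eta_i$, where $\delta_i$ and $\eta_i$ are the
increments of $y$ and $\xi$ on $[s_i,t_i]$. Put
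$G=\sum_{i,k}|\ip{\delta_i}{\delta_k}|$. For $v\in\cH$ and suitable signs,
\begin{equation}\label{signs}
\sum_i|\ip{\delta_i}v|=\Big\langle\sum_i\pm\delta_i,v\Big\rangle
\le\sqrt G\,\|v\| .
\end{equation}
Lemma \ref{lem:error} and the Cauchy--Schwarz inequality give
$\sum_k\|\eta_k\|\le2\rho\sqrt n$. The intervals with $i<k$ lie before $s_k$. We
may therefore apply \eqref{var} with $t=s_k$ and with $t=t_k$, and obtain
\[
\sum_{i<k}|\ip{\delta_i}{\Delta_k}|\le12\rho^2\qquad\text{for each }k.
\]
Since $\delta_k=\Delta_k-\eta_k$ and $\|\delta_k\|\le2\rho$, we deduce with
\eqref{signs} that
\[
G\le\sum_k\|\delta_k\|^2+2\sum_k\sum_{i<k}
\big(|\ip{\delta_i}{\Delta_k}|+|\ip{\delta_i}{\eta_k}|\big)
\le28\rho^2n+4\rho\sqrt{nG}.
\]
Hence $\sqrt G\le(2+\sqrt{32})\rho\sqrt n\le8\rho\sqrt n$. Using \eqref{signs}
once more,
\[
\sum_{i,k}|\ip{\Delta_i}{\Delta_k}|
\le G+2\sqrt G\sum_k\|\eta_k\|+\Big(\sum_k\|\eta_k\|\Big)^2
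\le100\rho^2n. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
Let $x$ be admissible with radius $\rho$, and let $K$ be a Hilbert--Schmidt
operator from $\cH$ to a Hilbert space. Then:
\begin{enumerate}
\item (mean size of the increments) For all successive intervals,
\[
\frac1n\sum_{i=1}^n\|K\Delta_i\|\le\frac{10\rho\|K\|_{\HS}}{\sqrt n}.
\]
\item (oscillations) $N_\eps(Kx)\le100\rho^2\|K\|_{\HS}^2/\eps^2$ for every
$\eps>0$.
\item (variation) For $r>2$, the $r$-variation of $Kx$ is at most
$(10\rho\|K\|_{\HS})^r\sum_{j\ge1}j^{-r/2}$.
\item (convergence) $x(t)$ converges weakly as $t\to\sup I$. If
$A(t)\to+\infty$, the limit belongs to $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose unit vectors $e_i$ with $\ip{K\Delta_i}{e_i}=\|K\Delta_i\|$, and set
$U=\sum_i\ip{\Delta_i}{\cdot}e_i$. Then $\sum_i\|K\Delta_i\|=\ip KU_{\HS}$, and
by \eqref{gram}
\[
\|U\|_{\HS}^2=\sum_{i,k}\ip{\Delta_i}{\Delta_k}\ip{e_i}{e_k}\le100\rho^2n .
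\]
This proves $(i)$, from which $(ii)$ follows. Applied to the $j$ largest terms,
$(i)$ shows that the $j$-th largest of the $\|K\Delta_i\|$ is at most
$10\rho\|K\|_{\HS}/\sqrt j$. This gives $(iii)$.

By $(ii)$ with $K=\ip e\cdot$, the function $\ip{x(t)}e$ has a limit for every
$e\in\cH$. Since $x$ is bounded, it converges weakly. If $A(t)\to+\infty$, then
$F(x(t))\to0$ by (H2), and we conclude by weak lower semicontinuity.
\end{proof}

The choices $K=\ip e\cdot$ and $K=\mathrm{Id}_{\R^d}$ give item $(ii)$ of
Theorem \ref{thm:intro}.

\begin{remark}
Item $(i)$ of the corollary is a substitute for a rate. For an admissible
sequence and a unit vector $e$, the oscillation of $\ip{x_k}e$ on the window
$2^j\le k\le2^{j+1}$ is at most $10\rho/\sqrt n$ on average over $j<n$. The same
holds for any other $n$ successive windows, even if they are chosen after seeing
the trajectory.
\end{remark}

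\section{Accelerated gradient systems with closed-loop control}
\label{sec:systems}

\subsection{Time scaling and averaging of the steepest descent}

The inertial systems of \cite{ABN} have the first-order form
\begin{equation}\label{ABN}
\dot z+\dot\tau\nabla f(z)=0,\qquad
\dot x=\gamma\frac{\dot\tau}\tau(z-x),\qquad x(t_0)=z(t_0)=x_0,
\end{equation}
where $\gamma\ge1$, and the increasing $\mathcal C^1$ function $\tau>0$ is given
by a feedback of the velocity or of the gradient. Let $R=\dist(x_0,S)$.

\begin{proposition}\label{prop:ABN}
For any such $\tau$, the solution $x$ of \eqref{ABN} is admissible, with
$\rho^2=\gamma R^2+2\tau(t_0)F(x_0)$.
\end{proposition}

\begin{proof}
Take $x_*$ nearest to $x_0$, $A=\tau-\tau(t_0)$, $P=AF(z)$,
$c=\gamma\dot\tau/\tau$ and $w=0$. Then (H3) holds. By convexity,
\[
\frac d{dt}\,\tfrac12\|z-u\|^2\le\dot\tau\big(F(u)-F(z)\big).
\]
Since $F(z)$ is nonincreasing, this gives (H1). For $u=x_*$ it also gives
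$\int_I\dot\tau F(z)\le R^2/2$. Finally,
\[
\frac d{dt}\big(\tau F(x)\big)\le\dot\tau F(x)+\gamma\dot\tau\big(F(z)-F(x)\big)
\le\gamma\dot\tau F(z),
\]
and (H2) follows by integration.
\end{proof}

\subsection{Inertial systems with vanishing damping}

We now evaluate the gradient at $x$ instead of $z$. Let $\gamma\ge1$, let $A>0$
be increasing and $\mathcal C^1$, and let $\beta\ge0$ be continuous. Consider
\begin{equation}\label{IS}
\dot z+\dot A\nabla f(x)=0,\qquad
\dot x=\gamma\frac{\dot A}A(z-x)-\beta\nabla f(x).
\end{equation}
For every $u\in\cH$, differentiation and convexity yield
\begin{align}
\frac d{dt}\Big(\frac A\gamma F(x)+\frac12\|z-u\|^2\Big)
&=\frac{\dot A}\gamma F(x)+\dot A\ip{\nabla f(x)}{u-x}
 -\frac{A\beta}\gamma\|\nabla f(x)\|^2\notag\\
&\le\dot AF(u)-\frac{A\beta}\gamma\|\nabla f(x)\|^2 .\label{energy}
\end{align}
Fix $x_*\in S$ and set
$E=\frac1\gamma A(t_0)F(x(t_0))+\frac12\|z(t_0)-x_*\|^2$. By \eqref{energy},
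(H1) and (H2) hold with $P=AF(x)/\gamma$ as soon as $\rho^2\ge2\gamma E$. When
$\beta=0$, we take $c=\gamma\dot A/A$ and $w=0$, and obtain the following result.

\begin{theorem}\label{thm:AVD}
Suppose that $f$ satisfies $(\mathcal A)$. For $\beta=0$ and any time scale $A$,
every solution $x$ of \eqref{IS} is admissible, with
$\rho^2=\max\{2\gamma E,\|x(t_0)-z(t_0)\|^2\}$.
\end{theorem}

The equation $\ddot x+\frac\alpha t\dot x+\nabla f(x)=0$ of \cite{SBC}
corresponds to
\[
A=\frac{t^2}{2(\alpha-1)},\qquad\gamma=\frac{\alpha-1}2,\qquad
z=x+\frac t{\alpha-1}\dot x .
\]
The condition $\gamma\ge1$ reads $\alpha\ge3$. For a trajectory starting at rest
from $x_0$, we get
$\rho^2=\frac{\alpha-1}2R^2+\frac{t_0^2}{\alpha-1}F(x_0)$.

\subsection{The Lin--Jordan system}

System \eqref{LJ} is \eqref{IS} with $t_0=0$, $\gamma=1$ and $\beta=\dot A^2/A$.
The feedback can make the speed $\dot A/A$ of the averaging unbounded, so (H3)
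does not follow from the energy estimate alone. We use the feedback law at the
times when this speed is large.

\begin{theorem}\label{thm:LJ}
Suppose that $f$ satisfies $(\mathcal A)$, and let $(x,z,A,\lambda)$ solve
\eqref{LJ} on $[0,+\infty[$. Then $x$ is admissible, with
\[
\rho^2=\|x(0)-z(0)\|^2+\Big(2+\sqrt{\theta/A_0}\Big)E
+\frac{p-1}2\Big(\frac\theta{A_0}\Big)^{2/(p-1)},
\]
where the last term is omitted if $p=1$. Moreover, $x(t)$ converges weakly to a
point of $S$.
\end{theorem}

\begin{proof}
Only (H3) remains to be checked. The curve $x$ follows $z+w$, with
\[
c=\dot A/A=\sqrt{\lambda/A},\qquad w=-\dot A\nabla f(x).
\]
Integrating \eqref{energy} with $u=x_*$ gives $\int_0^\infty\|w\|^2\le E$. If
$p=1$, then $c\le\sqrt{\theta/A_0}$ and (H3) follows.

Let $p>1$. The set $\{c\le1\}$ contributes at most $E$ to $\int c\|w\|^2$. On the
set $\{c>1\}$ we have $\lambda>A$ and $\dot A=\lambda/c<\lambda$. The feedback
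law then gives
\[
\|w\|\le\lambda\|\nabla f(x)\|=(\theta/\lambda)^{1/(p-1)}\le(\theta/A)^{1/(p-1)} .
\]
Therefore
\[
\int_{\{c>1\}}c\|w\|^2\le\int_{A_0}^\infty\Big(\frac\theta a\Big)^{2/(p-1)}
\frac{da}a=\frac{p-1}2\Big(\frac\theta{A_0}\Big)^{2/(p-1)},
\]
which proves (H3).

In particular $x$ is bounded, and so is $\nabla f(x)$ by $(\mathcal A)$. Thus
$\lambda$ is bounded away from $0$, and $A(t)\to+\infty$. We conclude by
Corollary \ref{cor:main}.
\end{proof}

\section{Associated proximal and tensor algorithms}\label{sec:algo}

\subsection{The accelerated hybrid proximal extragradient scheme}

Recall that $v\in\partial_\eps f(x)$ means $f(u)\ge f(x)+\ip v{u-x}-\eps$ for all
$u\in\cH$.

\medskip
\noindent\textbf{Algorithm (A-HPE).} Take $\sigma\in\,]0,1[$,
$x_0=z_0\in\dom f$ and $A_0=0$. For $k\ge1$:
\begin{enumerate}[label=\arabic*.,nosep]
\item Choose $\lambda_k>0$, and let $a_k>0$ solve
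$a_k^2=\lambda_k(A_{k-1}+a_k)$. Set
\[
A_k=A_{k-1}+a_k,\qquad c_k=a_k/A_k,\qquad
\tilde x_k=(1-c_k)x_{k-1}+c_kz_{k-1}.
\]
\item Find $x_k$, $\eps_k\ge0$ and $v_k\in\partial_{\eps_k}f(x_k)$ such that
$r_k=\lambda_kv_k+x_k-\tilde x_k$ satisfies
\begin{equation}\label{rel}
\sigma^{-2}\|r_k\|^2+2\lambda_k\eps_k\le\|x_k-\tilde x_k\|^2 .
\end{equation}
\item Set $z_k=z_{k-1}-a_kv_k$.
\end{enumerate}
\medskip

The step size may depend on the past, and also implicitly on $x_k$. Condition
\eqref{rel} is implied by the condition
$\|r_k\|^2+2\lambda_k\eps_k\le\sigma^2\|x_k-\tilde x_k\|^2$ of \cite{MS}. In
\cite{MS} one may also replace $x_k$ by any point with a smaller value. We do
not allow this, since such replacements could move the iterates arbitrarily in
$S$.

\begin{theorem}\label{thm:HPE}
Suppose that $f$ satisfies $(\mathcal A)$, and let $R=\dist(x_0,S)$. Every
sequence $(x_k)$ generated by {\rm(A-HPE)} is admissible, with
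\[
\rho=R\max\Big\{1,\frac\sigma{\sqrt{1-\sigma^2}}\Big\}.
\]
It converges weakly, and its limit belongs to $S$ if
$\sum_k\sqrt{\lambda_k}=+\infty$. This condition holds under the closed-loop
rule
\begin{equation}\label{large}
\lambda_k\|x_k-\tilde x_k\|^{p-1}\ge\theta\quad\text{for all }k,
\qquad\text{where }p\ge1,\ \theta>0 .
\end{equation}
\end{theorem}

\begin{proof}
We have $\lambda_k=c_ka_k=c_k^2A_k$. Set $w_k=r_k/c_k$. Then
\begin{equation}\label{avg}
x_k=\tilde x_k-\lambda_kv_k+r_k=(1-c_k)x_{k-1}+c_k(z_k+w_k),
\end{equation}
so $x$ follows $z+w$. We next carry out the energy estimate of \cite{MS} with an
arbitrary anchor $u\in\dom f$. Write the $\eps_k$-subgradient inequality at
$x_{k-1}$ and at $u$, and add the two with weights $A_{k-1}$ and $a_k$. By
\eqref{avg},
\[
A_kF(x_k)-A_{k-1}F(x_{k-1})-a_kF(u)\le a_k\ip{v_k}{z_k+w_k-u}+A_k\eps_k .
\]
On the other hand,
\[
\tfrac12\|z_k-u\|^2-\tfrac12\|z_{k-1}-u\|^2
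=-a_k\ip{v_k}{z_k-u}-\tfrac12a_k^2\|v_k\|^2 .
\]
Let $\mathcal E_k(u)=A_kF(x_k)+\frac12\|z_k-u\|^2-A_kF(u)$. Adding the last two
relations, and using $w_k-a_kv_k=(x_k-\tilde x_k)/c_k$ and \eqref{rel}, we get
\begin{align*}
\mathcal E_k(u)-\mathcal E_{k-1}(u)
&\le\tfrac12\|w_k\|^2-\tfrac12\|w_k-a_kv_k\|^2+A_k\eps_k\\
&=\frac{\|r_k\|^2+2\lambda_k\eps_k-\|x_k-\tilde x_k\|^2}{2c_k^2}
\le-\frac{1-\sigma^2}{2\sigma^2}\|w_k\|^2 .
\end{align*}
This is (H1), with $P_k=A_kF(x_k)$ and $x_*$ nearest to $x_0$. For $u=x_*$ we
obtain
\[
2A_kF(x_k)\le R^2,\qquad\|z_k-x_*\|\le R,\qquad
\sum_k\|w_k\|^2\le\frac{\sigma^2R^2}{1-\sigma^2}.
\]
Since $c_k\le1$, (H2) and (H3) follow.

Next, $\sqrt{A_k}-\sqrt{A_{k-1}}\ge a_k/(2\sqrt{A_k})=\sqrt{\lambda_k}/2$. Hence
$A_k\to+\infty$ when $\sum_k\sqrt{\lambda_k}=+\infty$, and Corollary
\ref{cor:main} applies. Finally, $(x_k)$, $(z_k)$ and $(\tilde x_k)$ are
bounded, so \eqref{large} keeps $\lambda_k$ away from $0$.
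\end{proof}

\subsection{Particular cases}

a) \emph{Optimal high-order methods.} The accelerated Newton proximal
extragradient method of \cite{MS} and the tensor methods of \cite{Tensor}
compute steps that satisfy \eqref{rel} and \eqref{large}. The method of
\cite{KG} satisfies \eqref{rel} with a prescribed sequence $A_k\to+\infty$. The
iterates of these methods therefore converge weakly to a minimizer.

\smallskip
b) \emph{Nesterov's method and FISTA.} Let $f=g+h$, where $g$ is convex with
$L$-Lipschitz gradient and $h$ is proper, convex and lower semicontinuous. For
$\lambda_k\le1/L$, set
\[
x_k=\prox_{\lambda_kh}\big(\tilde x_k-\lambda_k\nabla g(\tilde x_k)\big),
\qquad v_k=(\tilde x_k-x_k)/\lambda_k .
\]
Then $r_k=0$ and $v_k\in\nabla g(\tilde x_k)+\partial h(x_k)\subset
\partial_{\eps_k}f(x_k)$, where
\[
\eps_k=g(x_k)-g(\tilde x_k)-\ip{\nabla g(\tilde x_k)}{x_k-\tilde x_k}
\le\tfrac L2\|x_k-\tilde x_k\|^2 .
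\]
Thus \eqref{rel} holds for every $\sigma$, and we can take $\rho=R$. For a
constant step $\lambda$, the numbers $t_k=a_k/\lambda$ satisfy $t_1=1$ and
$t_k^2-t_k=t_{k-1}^2$, and the scheme is FISTA \cite{BT}. Taking $g=0$ gives the
accelerated proximal point method with arbitrary step sizes.

\section{Optimality of the estimates}\label{sec:sharp}

\subsection{Prescribing the trajectory}

Let $\kappa\ge1$. We say that a trajectory is \emph{of class $\mathcal T_\kappa$}
if it is admissible with $x_*=0$, $w=0$ and $x(t_0)=z(t_0)=x_0$, and if
\[
AF(x)\le\kappa,\qquad P(t_0)\le\kappa F(x_0),\qquad A(t_0)\le\kappa,\qquad
A(t)\to+\infty .
\]
In discrete time we also require $A_{k+1}\le\kappa(1+A_k)$.

Suppose that $\nabla f$ is $1$-Lipschitz, $0\in S$ and $\|x_0\|=1$, so that
$F(x_0)\le\frac12$. By Sections \ref{sec:systems} and \ref{sec:algo}, which are
valid with $R$ replaced by $\|x_0-x_*\|$ for any $x_*\in S$, the following
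trajectories are of class $\mathcal T_\kappa$ for some $\kappa$ independent of
$f$:
\begin{itemize}[nosep]
\item FISTA with $h=0$ and step $1$, for which $A_k=t_k^2$ and
$t_{k+1}\le t_k+1$;
\item the solution of the equation with damping $\alpha/t$, $\alpha\ge3$,
starting at rest;
\item the solution of \eqref{ABN}, for any time scale $\tau\to+\infty$ with
given $\tau(t_0)$.
\end{itemize}

We call \emph{model curve} a continuous, piecewise $\mathcal C^2$ curve $\Gamma$
from a compact interval to the unit sphere of $\R^d$ such that, for each $r'$,
the function $r\mapsto\ip{\Gamma(r)}{\Gamma(r')}$ is nondecreasing for
$r\le r'$. In other words, $\Gamma$ is self-contracted.

\begin{proposition}\label{prop:track}
Let $\Gamma:[0,\ell]\to\R^d$ be a model curve, $\kappa\ge1$ and $\eta>0$. Fix
finitely many parameters in $[0,\ell]$. There is a convex function $f$ on
$\R^d$, with $1$-Lipschitz gradient and $0\in S$, such that every trajectory of
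class $\mathcal T_\kappa$ starting at $\Gamma(0)$ passes within distance $\eta$
of the corresponding points of $\Gamma$, in the same order.
\end{proposition}

\begin{proof}
Let $\Lambda\ge1$ bound $\|\Gamma'\|$ and $\|\Gamma''\|$ on each piece. For
$h\in\,]0,1]$, take a subdivision $0=r_0<\dots<r_m=\ell$ of mesh at most $h$
that contains the given parameters and the break points. We can arrange that
$m\le C/h$, with $C$ independent of $h$. Put $u_j=\Gamma(r_j)$ and, for $j<m$,
$g_j=-\Gamma'(r_j+)$. Since $\Gamma$ is a model curve,
\[
\ip{g_j}{u_j}=0,\qquad\ip{g_j}{u_k}\le0\quad(k>j),\qquad
\|u_{j+1}-u_j+(r_{j+1}-r_j)g_j\|\le\tfrac12\Lambda h^2 .
\]
For a small $q\in\,]0,\frac12]$, define
\[
f(x)=\frac12\sum_{j=1}^{m-1}q^{2j}\,\big(\ip{g_j}x_+\big)^2 .
\]
Then $\min f=f(0)=0$, the gradient is $2\Lambda^2q^2$-Lipschitz, and
$f(u_j)\le\Lambda^2q^{2j+2}$ for $0\le j\le m$. We take $q$ so small that
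$2\kappa\Lambda^2q^2\le1$.

Let $x$ be of class $\mathcal T_\kappa$ with $x_0=u_0$. In the notation of Lemma
\ref{lem:fejer} we have $x=y$, and $\|x\|^2\le1+2P(t_0)\le4$. Let $T_0=t_0$. For
$1\le j\le m$, let $T_j$ be the first time at which $A\ge q^{-2j-1}$. Then
$A(T_j)\le2\kappa q^{-2j-1}$. For $1\le j<m$, the bound
$f(x(T_j))\le\kappa q^{2j+1}$ gives
\[
\ip{g_j}{x(T_j)}\le\sqrt{2\kappa q}.
\]
This also holds for $j=0$, where the left-hand side vanishes. Set
\[
D_j=Q(T_j)+\tfrac12-\ip{x(T_j)}{u_j}\ \ge\ \tfrac12\|x(T_j)-u_j\|^2 .
\]
We have $D_0=P(t_0)\le\kappa\Lambda^2q^2$. Applying \eqref{fejer} with $u=u_j$
between $T_{j-1}$ and $T_j$, we obtain
\begin{align*}
D_j&\le D_{j-1}-\ip{x(T_{j-1})}{u_j-u_{j-1}}+A(T_j)f(u_j)\\
&\le D_{j-1}+h\sqrt{2\kappa q}+\Lambda h^2+2\kappa\Lambda^2q .
\end{align*}
Hence
$D_j\le C\Lambda h+\kappa\Lambda^2q^2+m(h\sqrt{2\kappa q}+2\kappa\Lambda^2q)$
for all $j$. Choosing first $h$ and then $q$ small makes this at most
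$\eta^2/2$.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:sharp}
There is a universal constant $C$ with the following property. Let $\kappa\ge1$.
In each of the cases below there exist a convex function $f$ on a Euclidean
space, with $1$-Lipschitz gradient and $0\in S$, and unit vectors $x_0$ and $e$,
such that every trajectory of class $\mathcal T_\kappa$ starting at $x_0$
satisfies the stated inequality.
\begin{enumerate}
\item (linear functionals) Given $\eps\in\,]0,1]$:\quad
$N_\eps(\ip xe)\ge1/\eps^2$.
\item (dependence on the dimension) Given $\eps\in\,]0,\frac18]$ and
$d\ge C\log^3(1/\eps)$, with $\cH=\R^d$:
\[
N_\eps(x)\ge\frac d{C\,\eps^2\log^3(1/\eps)} .
\]
\item (critical exponent) Given $V>0$:\quad the $2$-variation of $\ip xe$
exceeds $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:track}, it suffices to find model curves that satisfy
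these inequalities with room to spare.

$(i)$ Apply Lemma \ref{lem:glue} to a quarter of a circle, with
$k=\lceil\eps^{-2}\rceil$. The curve passes through orthonormal vectors
$e_0,\dots,e_k$. For $e=(k+1)^{-1/2}\sum_j(-1)^je_j$, it makes $k$ moves of size
$2/\sqrt{k+1}\ge2\eps/\sqrt3>\eps$ in the direction $e$.

$(ii)$ Choose an even $n\ge2$ with $1/(64\eps^2)\le n\le1/(32\eps^2)$. The helix
of Lemma \ref{lem:helix} lies in $\R^{2m}$ with $m=\mathcal O(\log^3(1/\eps))$.
It makes $n/2$ successive moves of size at least $(8n)^{-1/2}\ge2\eps$. If
$d\ge2m$, Lemma \ref{lem:glue} joins $k=\lfloor d/(2m)\rfloor\ge d/(4m)$ copies
of it in $\R^d$. This gives $kn/2\ge d/(512\,m\,\eps^2)$ such moves.

$(iii)$ For the curve of Lemma \ref{lem:quad} and $e=e_0$, the $2$-variation is
at least $\frac1{49}\sum_{k=1}^{n-1}\frac1{k+1}$, which is unbounded in $n$.
\end{proof}

\section{Conclusion and perspective}

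An energy inequality, the rate it implies, and an averaging relation are enough
to make the increments of a trajectory almost orthogonal. This yields the
convergence of the Lin--Jordan system and of the optimal tensor methods, and a
sharp quantitative form of the convergence of Nesterov's method. The choice of
feedback affects when the trajectory moves, but the bound on the number of its
moves is the same.

Some points remain open. A factor $\log^3(1/\eps)$ separates our bounds in
$\R^d$. The lower bounds are proved for the class $\mathcal T_\kappa$, which
does not contain \eqref{LJ} or the inexact tensor steps. We have not treated the
limiting tolerance $\sigma=1$ with $r_k\ne0$. It would also be natural to look
for analogues of \eqref{gram} for accelerated primal-dual methods and monotone
inclusions.

\section{Appendix}

\subsection{Joining helices}

\begin{lemma}\label{lem:glue}
Let $\Gamma_0$ be a smooth curve from $[0,\frac\pi2]$ to the unit sphere of
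$\R^{2m}$ such that $\ip{\Gamma_0(r)}{\Gamma_0(r')}=\psi(|r-r'|)$, where $\psi$
is nonincreasing and $\psi(\frac\pi2)=0$. For every $k\ge1$, there is a model
curve in $\R^{2mk}$ made of $k$ isometric copies of $\Gamma_0$, the $j$-th copy
running from $e_{j-1}$ to $e_j$, with $e_0,\dots,e_k$ orthonormal.
\end{lemma}

\begin{proof}
The endpoints of $\Gamma_0$ are orthogonal. Place the $j$-th copy $\Gamma_j$ in
$\mathrm{span}(e_{j-1},e_j)\oplus V_j$. Here the spaces $V_j$ have dimension
$2m-2$ and are orthogonal to each other and to all the $e_i$. The total
dimension is $k+1+k(2m-2)\le2mk$.

Within one copy, the required monotonicity is that of $\psi$. For consecutive
copies, $\ip{\Gamma_j(r)}{\Gamma_{j+1}(r')}=\psi(\frac\pi2-r)\psi(r')$, which is
nondecreasing in $r$. Copies that are further apart are orthogonal.
\end{proof}

\subsection{A helix with few frequencies}

We sample at random the partial sums of the Fourier series of a square wave, as
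in Maurey's empirical method.

\begin{lemma}\label{lem:helix}
For every $n\ge2$ there is a curve $\Gamma_0$ as in Lemma \ref{lem:glue}, with
$m=\mathcal O(\log^3n)$, such that
$\|\Gamma_0(r+\frac\pi n)-\Gamma_0(r)\|^2\ge1/(8n)$ for
$0\le r\le\frac\pi2-\frac\pi n$.
\end{lemma}

\begin{proof}
a) Let $\Sigma(r)=\sum_{j=1}^n\frac{\sin((2j-1)r)}{2j-1}$, so that
$\Sigma'(r)=\frac{\sin2nr}{2\sin r}$. On $[0,\frac\pi2]$, the successive arches
of $\Sigma'$ have alternating signs and decreasing areas $J_1\ge J_2\ge\cdots$.

From $|\Sigma'|\le n$ we get $J_1\le\frac\pi2$. From $\sin r\le r$ and
$\sin v\ge v(1-v/\pi)$ on $[0,\pi]$ we get
$J_1\ge\frac12\int_0^\pi\frac{\sin v}v\,dv\ge\frac\pi4$. From $\sin r\ge1/n$ on
the second arch we get $J_2\le\frac12$. Hence $\Sigma\le\frac\pi2$ on
$[0,\frac\pi2]$, and $\Sigma\ge J_1-J_2\ge\frac14$ on
$[\frac\pi{2n},\frac\pi2]$.

b) Let $H=\sum_{j=1}^n\frac1{2j-1}\le1+\log n$. Draw $\omega_1,\dots,\omega_m$
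independently in $\{1,3,\dots,2n-1\}$, the value $\omega$ having probability
$1/(\omega H)$. The function $q(r)=\frac Hm\sum_l\sin(\omega_lr)$ has
expectation $\Sigma(r)$. By Hoeffding's inequality, for each $r$,
\[
\mathbb P\big(|q(r)-\Sigma(r)|>\tfrac1{16}\big)\le2\exp\big(-m/(512H^2)\big).
\]
The function $q-\Sigma$ is $3nH$-Lipschitz, and $[0,\frac\pi2]$ has a
$1/(48nH)$-net with at most $40nH$ points. So if $m>512H^2\log(80nH)$, some draw
satisfies $|q-\Sigma|\le\frac18$ on $[0,\frac\pi2]$. For this draw, $q\le2$ on
$[0,\frac\pi2]$ and $q\ge\frac18$ on $[\frac\pi{2n},\frac\pi2]$. Moreover
$q\ge0$ on $[0,\frac\pi{2n}]$, where every term is nonnegative.

c) Put $Z=\int_0^{\pi/2}q\in\,]0,\pi]$. Since the $\omega_l$ are odd,
\[
\psi(r):=\frac1Z\int_r^{\pi/2}q=\sum_{l=1}^mb_l\cos(\omega_lr),\qquad
b_l=\frac H{mZ\omega_l}>0 .
\]
The function $\psi$ is nonincreasing on $[0,\frac\pi2]$, with $\psi(0)=1$ and
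$\psi(\frac\pi2)=0$. Take
$\Gamma_0(r)=(\sqrt{b_l}\cos\omega_lr,\sqrt{b_l}\sin\omega_lr)_{l\le m}$. Then
$\ip{\Gamma_0(r)}{\Gamma_0(r')}=\psi(|r-r'|)$, and
\[
\|\Gamma_0(r+\tfrac\pi n)-\Gamma_0(r)\|^2=\frac2Z\int_0^{\pi/n}q
\ge\frac2\pi\cdot\frac\pi{2n}\cdot\frac18=\frac1{8n}. \qedhere
\]
\end{proof}

\subsection{A curve with large quadratic variation}

\begin{lemma}\label{lem:quad}
Let $e_0,\dots,e_n$ be orthonormal and $\mu=\frac17$. There is a model curve
$\Gamma$, defined on $[1,n]$, with
$\ip{\Gamma(k)}{e_0}=(-1)^k\mu/\sqrt{k+\mu^2}$ for $k=1,\dots,n$.
\end{lemma}

\begin{proof}
For $r=k+s$ with $1\le k<n$ and $s\in[0,1]$, set
\[
\phi(r)=(-1)^k\big(2(1-s)^2-1\big),\qquad
b(r)=e_1+\dots+e_k+se_{k+1}+\mu\phi(r)e_0,\qquad\Gamma=b/\|b\| .
\]
We have $|\phi|\le1$, $|\phi'|=4(1-s)$ and $1-|\phi|\le2(1-s)$. Let $r'>r$ and
$s'=\min\{r'-k,1\}$. The derivative $\Gamma'(r)$ is a positive multiple of
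$v=\|b\|^2b'-\ip b{b'}b$, which is orthogonal to $b(r)$. It therefore suffices
to show that $D=\ip v{b(r')-b(r)}$ is nonnegative. Only the components along
$e_{k+1}$ and $e_0$ contribute. With $\phi=\phi(r)$ and $\phi'=\phi'(r)$,
\[
D=(s'-s)\big[k+\mu^2\phi(\phi-s\phi')\big]
+\mu^2\big(\phi(r')-\phi\big)\big[(k+s^2)\phi'-s\phi\big].
\]
The first bracket is at least $k-4\mu^2$.

If $r'\le k+1$, then $|\phi(r')-\phi|\le4(s'-s)$, and
\[
D\ge(s'-s)\big[k-\mu^2(16k+24)\big]\ge0 .
\]
If $r'>k+1$, then $s'=1$ and $|\phi(r')-\phi|\le2$. Moreover
$s\phi(\phi-\phi(r'))\ge-(1-|\phi|)\ge-2(1-s)$. Hence
\[
D\ge(1-s)\big[k-\mu^2(8k+14)\big]\ge0. \qedhere
\]
\end{proof}

\end{document}
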